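\documentclass{article}
\usepackage{euscript,amsfonts,amssymb,amsmath,amsthm}
\title{Asymptotics of the Betti and Hodge numbers of the moduli spaces of pointed genus 1 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\eu}{\EuScript}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{\eu{M}_{1,n}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Imm{Im}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $n^{o(1)}$, the Betti numbers of $\M$ in all degrees $n-O(\log n)$. These degrees carry almost all of the cohomology. The total Betti number is $(n-1)!\,n^{1/2+o(1)}$, and the top one is $(n-1)!\,n^{(\log 2)/2-1/4+o(1)}$. Since the latter exponent is transcendental, the Poincar\'e and mixed Hodge polynomials of $\M$ satisfy no linear recurrence with polynomial coefficients. We also find the growth of individual Hodge numbers and the degrees in which they concentrate. All results hold with level structures.
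\end{abstract}

\section{Introduction}

Let $\M(N)$ be the coarse moduli space of smooth complex genus 1 curves with $n$ ordered marked points and a level $N$ structure, so that $\M=\M(1)$. We wish to know how large its cohomology groups are when $n$ is large.

Gorinov \cite{gorinov} expressed these groups through modular forms and the cohomology of the ordered configuration spaces of an elliptic curve. The latter is computed by an explicit complex of size roughly $n!$, and he asked for closed or recurrent formulae for the resulting mixed Hodge polynomials \cite[\S 2.3.1]{gorinov}. The difficulty is to control the ranks of the differentials. Alternating sums are well understood: $\chi(\M)=(-1)^n(n-1)!/12$ for $n\geq5$ \cite{hz}, and Getzler \cite{getzler} found the equivariant Serre characteristic. Chan, Galatius and Payne \cite{cgp} showed that the top weight part of $H^n(\M)$ has dimension $(n-1)!/2$. For the configuration spaces, Pagaria \cite{pagaria} computed the cohomology in degrees $\leq5$ and the order of polynomial growth in each fixed degree. For the compactified moduli spaces, whose cohomology is pure, asymptotic results have been obtained by Choi and Kiem \cite{ck}. To our knowledge, the order of growth of neither the total nor the top Betti number of $\M$ was known.

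We give an asymptotic formula for each Betti number of $\M(N)$ that is within a power of $n$ of the largest one. It implies that there is no linear recurrence with polynomial coefficients for the mixed Hodge polynomials.

The main step is an upper bound which shows that the Serre characteristic of the configuration spaces hides only a factor $n^{o(1)}$ of their cohomology. We cut $\{1,\ldots,n\}$ into blocks of equal logarithmic length and degenerate the complex so that each block interacts with the next one only. What remains is a sum of tensor products of complexes whose cohomology can be found exactly. We use
\begin{itemize}
\item Totaro's model \cite{totaro} for configuration spaces, and Gorinov's description of the cohomology of $\M(N)$ in terms of it;
\item Kostant's theorem \cite{kostant} on the cohomology of the nilradical of a parabolic subalgebra;
\item the relation between Schur--Weyl duality and the Charlier ensemble, see Johansson \cite{johansson}. It turns the cohomological degree into the number of random particles to the left of a given point.
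\end{itemize}
The lower bounds come from the Serre characteristic and, in the top degree, from an inequality of Golod--Shafarevich type \cite{gs}.

Section \ref{results} contains the statements. In section \ref{forests} we describe the model and prove two elementary inequalities. The degenerate complexes are computed in section \ref{kostant}, and the upper bound is proved in section \ref{upper}. The last two sections deduce the results on moduli spaces.

\section{Statement of results and discussion}\label{results}

{\bf Notation.} The level $N\geq1$ is fixed, $n$ tends to infinity, and $L=\log n$. Cohomology is taken with complex coefficients. The letters $c,C$ denote positive constants independent of $n$.

For $\alpha,\beta\geq0$, take two discs of radii $\sqrt\alpha$ and $\sqrt\beta$ with centres at distance 1. Let $J(\alpha,\beta)$ be the area of their intersection divided by $\pi$, and set
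$$f(\alpha,\beta)=\tfrac12\,(1+\alpha-\alpha\log\alpha+\beta-\beta\log\beta).$$
For each $\kappa\geq0$ there is a unique $\alpha\geq1/4$ with $J(\alpha,\alpha)=\kappa$, and we set $\phi(\kappa)=f(\alpha,\alpha)-1$. Explicitly, for $0\leq\theta<\pi/2$,
$$\alpha=\frac1{4\cos^2\theta},\qquad \kappa=\frac\alpha\pi(2\theta-\sin2\theta),\qquad \phi(\kappa)=\alpha-\alpha\log\alpha-\frac12 .$$
The function $\phi$ starts at $\phi(0)=\frac{\log2}2-\frac14=0.0965\ldots$, reaches its maximum $\frac12$ at $\kappa_0=\frac23-\frac{\sqrt3}{2\pi}=0.391\ldots$, and then decreases to $-\infty$.

\subsection{Betti numbers}

Recall that $H^i(\M(N))=0$ for $i>n$.

\begin{theorem}\label{betti}
\begin{enumerate}
\item If $j=j(n)\geq0$ and $j/\log n\to\kappa<\infty$, then
$$\dim H^{n-j}(\M(N))=(n-1)!\;n^{\phi(\kappa)+o(1)}.$$
In particular, $\dim H^n(\M(N))=(n-1)!\;n^{\frac{\log2}2-\frac14+o(1)}$.
\item For large $n$,
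$$c\,(n-1)!\sqrt n\leq\dim H^*(\M(N))\leq(n-1)!\sqrt n\;e^{C(\log n)^{3/4}}.$$
All but a proportion $o(1)$ of the cohomology lies in degrees $n-(\kappa_0+o(1))\log n$.
\end{enumerate}
\end{theorem}

Thus the total Betti number exceeds $|\chi(\M)|$ by a factor $n^{1/2+o(1)}$. Also, the top weight classes of \cite{cgp} form a vanishing proportion of $H^n(\M)$.

\begin{theorem}\label{norec}
Let $P_n(t,u,v)=\sum h^{p,q}(H^i(\M(N)))\,t^iu^pv^q$ be the mixed Hodge polynomial. If $c_0,\ldots,c_r\in\C[n,t,u,v]$ satisfy $\sum_i c_iP_{n+i}=0$ for all large $n$, then all $c_i$ are zero. Likewise, neither the Poincar\'e polynomials nor the numbers $\dim H^n(\M(N))$ satisfy a linear recurrence with polynomial coefficients.
\end{theorem}

\subsection{Hodge numbers}

The classes of type $(p,q)$, $p>q$, in the compactly supported cohomology come from cusp forms of weight $p-q+1$. For $N\leq2$ there are none unless $p-q$ is odd.

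\begin{theorem}\label{hodge}
Let $\alpha>\beta>0$ satisfy $\sqrt\alpha-\sqrt\beta<1<\sqrt\alpha+\sqrt\beta$. Suppose that $p/\log n\to\alpha$ and $q/\log n\to\beta$, and that $p-q$ is odd if $N\leq2$. Then
$$\sum_j h^{p,q}\bigl(H_c^{n+j}(\M(N))\bigr)=(n-1)!\;n^{f(\alpha,\beta)-1+o(1)}.$$
For every $\varepsilon>0$ there is a $\delta>0$ such that, for large $n$, the terms with $|j/\log n-J(\alpha,\beta)|>\varepsilon$ contribute a proportion at most $n^{-\delta}$ of this sum.
\end{theorem}

\subsection{Configuration spaces}

Let $E^\circ$ be an elliptic curve $E$ minus its origin, and let $F(E^\circ,n)$ be the space of $n$-tuples of distinct points of $E^\circ$. Set
$$h_{a,b,j}(n)=h^{a,b}\bigl(H_c^{n+j}(F(E^\circ,n))\bigr).$$
For $u,v>0$ and real $\sigma$, define
$$\Phi(u,v,\sigma)=\max_{\alpha,\beta\geq0}\bigl(f(\alpha,\beta)+\alpha\log u+\beta\log v+\sigma J(\alpha,\beta)\bigr).$$
The theorems above rest on the following estimate.

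\begin{theorem}\label{main}
Uniformly for $(\log u,\log v,\sigma)$ in a bounded set,
$$\sum_{a,b,j}h_{a,b,j}(n)\,u^av^be^{\sigma j}\leq(n-1)!\,\exp\bigl(L\,\Phi(u,v,\sigma)+O(L^{3/4})\bigr).$$
\end{theorem}

We shall see along the way that $\dim H^{n-j}(F(E^\circ,n))=n!\,n^{\phi(\kappa)+o(1)}$ when $j/L\to\kappa$. Since $F(E,n)\cong E\times F(E^\circ,n-1)$, this also gives the growth of the Betti numbers of the pure braid groups of the torus.

\subsection{What remains open}

We do not obtain exact formulae, and theorem \ref{norec} does not exclude non-linear recurrences. Theorem \ref{betti} says nothing about degrees $n-j$ with $j/\log n\to\infty$. There theorem \ref{main} shows that the Betti numbers are $o(n!/n^A)$ for every $A$. It would be interesting to know whether the factors $n^{o(1)}$ are powers of $\log n$. Our degeneration destroys the action of the symmetric group, so the decomposition into irreducibles is not addressed.

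\section{The complex of forests}\label{forests}

\subsection{The model}

Let $\eu A_n$ be the graded commutative algebra with generators $x_i,y_i$ and $\triangle_{ik}=\triangle_{ki}$ $(i\neq k)$ of degree 1, where $1\leq i,k\leq n$, and relations
$$x_iy_i=0,\quad \triangle_{ik}x_i=\triangle_{ik}x_k,\quad\triangle_{ik}y_i=\triangle_{ik}y_k,\quad \triangle_{ik}\triangle_{kl}+\triangle_{kl}\triangle_{li}+\triangle_{li}\triangle_{ik}=0.$$
Set $dx_i=dy_i=0$ and $d\triangle_{ik}=x_iy_k+x_ky_i$. By \cite[theorem 1]{totaro}, this is the $E_2$ term of the Leray spectral sequence of $F(E^\circ,n)\subset(E^\circ)^n$. Since $H^i(E^\circ)$ is pure of weight $i$, its cohomology is $\mathrm{Gr}^WH^*(F(E^\circ,n))$, see \cite[\S 3]{ch}. We take $x_i,y_i,\triangle_{ik}$ to be of Hodge types $(0,1),(1,0),(1,1)$. The group $\SL_2(\C)$ acts on $\eu A_n$ through each span $\langle x_i,y_i\rangle$.

The usual basis of the Arnold algebra gives a basis of $\eu A_n$: for each $k$, choose one factor among $1,x_k,y_k$ and the $\triangle_{ik}$ with $i<k$. We view such a monomial as a forest on $\{1,\ldots,n\}$. If $\triangle_{ik}$ is chosen, then $k$ has {\it parent} $i$. Otherwise $k$ is a {\it root}, and it (together with its tree) is {\it blank} or is {\it labelled} $x$ or $y$. The differential is the signed sum over all ways to delete an edge of a blank tree and to label one of the two resulting roots $x$ and the other $y$.

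For a forest, let $j$ be the number of blank roots, and set
$$a=j+\#\{\text{roots labelled }x\},\qquad b=j+\#\{\text{roots labelled }y\}.$$
The monomial has degree $n-j$ and type $(n-a,n-b)$. The differential preserves $a,b$ and lowers $j$ by 1. By Poincar\'e duality, $h_{a,b,j}(n)$ is the dimension of the homology of $\eu A_n$ in tridegree $(a,b,j)$. In particular,
\begin{equation}\label{euler}
\chi_n(X,Y):=\sum(-1)^jh_{a,b,j}(n)X^aY^b=\prod_{k=0}^{n-1}(k+X+Y-XY).
\end{equation}
For $a\geq b$, put $m_{a,b,j}=h_{a,b,j}-h_{a+1,b-1,j}$. This is the number of copies of the irreducible $\SL_2$-module of dimension $a-b+1$ whose highest weight vector has tridegree $(a,b,j)$. Thus $0\leq m_{a,b,j}\leq h_{a,b,j}$.

Let $s_k$ and $g_k$ be the dimensions of the spaces of cusp forms and of modular forms of weight $k$ for $\Gamma(N)$. As $F(E,n)/E\cong F(E^\circ,n-1)$, theorems 2--4 of \cite{gorinov} and Poincar\'e duality give
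\begin{gather}
\dim H^{n-j}(\M(N))=\sum_{a\geq b}(s_{a-b+2}+g_{a-b+2})\,m_{a,b,j}(n-1)+\sum_b m_{b,b,j-1}(n-1),\label{M1}\\
h^{p,q}\bigl(H^{n+j}_c(\M(N))\bigr)=s_{p-q+1}\,m_{p-1,q,j}(n-1)\qquad(p>q).\label{M2}
\end{gather}
We have $s_{k+2}\leq g_{k+2}\leq C(k+1)$ for all $k\geq0$, and $g_{k+2}\geq c(k+1)$ for even $k\geq2$. Moreover, $s_k\geq1$ for large even $k$, and for all large $k$ if $N\geq3$ \cite[\S 2.6]{shimura}. In particular,
\begin{equation}\label{M3}
\dim H^{n-j}(\M(N))\leq C\sum_{a,b}\bigl(h_{a,b,j}(n-1)+h_{a,b,j-1}(n-1)\bigr).
\end{equation}

\subsection{Adding points}

\begin{lemma}\label{add}
For $r\geq1$ we have
\begin{gather}
m_{a+r,b+r,j+r}(n+r)\geq\frac{(n+r)!}{n!\,(j+r)^r}\,m_{a,b,j}(n),\label{add1}\\
m_{a,b,j}(n+1)\geq n\,m_{a,b,j}(n)-\bigl(h_{a-1,b,j-1}+h_{a,b-1,j-1}+h_{a-1,b-1,j-2}\bigr)(n).\label{add2}
\end{gather}
Inequality (\ref{add2}) also holds with $h$ in place of $m$.
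\end{lemma}

{\bf Proof.} The differential neither creates nor destroys isolated blank vertices; this is the familiar splitting for open manifolds, cf.\ \cite{cef}. Let $m'$ denote the multiplicities for the subcomplex of forests without such vertices. Then
$$m_{a,b,j}(n)=\sum_{i\leq j}\binom ni\, m'_{a-i,b-i,j-i}(n-i).$$
Now (\ref{add1}) follows from $\binom{n+r}{i+r}/\binom ni=\frac{(n+r)!\,i!}{n!\,(i+r)!}$.

The forests in which $n+1$ is a root span a subcomplex $\eu A_n\otimes\langle1,x,y\rangle$ of $\eu A_{n+1}$. The quotient is $\eu A_n^{\oplus n}$, with one summand for each parent of $n+1$. We get an $\SL_2$-equivariant exact sequence
$$H_j(\eu A_{n+1})\to H_j(\eu A_n)^{\oplus n}\to H_{j-1}(\eu A_n\otimes\langle1,x,y\rangle),$$
which gives both versions of (\ref{add2}). $\clubsuit$

\begin{lemma}\label{top}
If $u,v>0$ and $u+v=1$, then for large $n$, uniformly in $u$,
$$\sum_{a-b\text{ even}}h_{a,b,0}(n)\,u^av^b\geq c\,(n-1)!\,n^{1-uv}/L.$$
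\end{lemma}

{\bf Proof.} For an ordered set $S$, let $Z(S)$ be the $j=0$ homology of the complex $\eu A_S$ of forests on $S$. In a forest on $\{1,\ldots,n+1\}$, let $\eu T$ be the tree rooted at 1, and let $S$ be the set of remaining vertices. There are $n!/i!$ possible trees $\eu T$ with $|S|=i$. The forests in which $\eu T$ is labelled span a subcomplex $\bigoplus_{\eu T}\langle x,y\rangle\otimes\eu A_S$. The quotient is $\bigoplus_{\eu T}\eu A_S$, with the tridegree shifted by $(1,1,1)$. Hence we have an exact sequence
\begin{equation}\label{gsseq}
\bigoplus_{\eu T}Z(S)\to\bigoplus_{\eu T}\langle x,y\rangle\otimes Z(S)\to Z(\{1,\ldots,n+1\})\to0.
\end{equation}
Set $z_n=\sum h_{a,b,0}(n)u^av^b$ and $\gamma=u+v-uv=1-uv$. Then $z_{n+1}\geq\gamma\sum_{i\leq n}\frac{n!}{i!}z_i$. By induction,
$$z_n\geq\gamma(\gamma+1)\cdots(\gamma+n-1)\geq c\,(n-1)!\,n^\gamma.$$
Split $z_n=z_n^{\rm ev}+z_n^{\rm odd}$ by the parity of $a-b$. By lemma \ref{add} with $j=0$, the ratio $z_i^{\rm ev}/(i-1)!$ is non-decreasing for $i\geq1$. The surjection in (\ref{gsseq}) therefore gives
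$$z_n^{\rm odd}\leq\sum_{i<n}\frac{(n-1)!}{i!}\,z_i^{\rm ev}\leq(n-1)!+(1+L)z_n^{\rm ev}.$$
As $\gamma\geq3/4$, the lemma follows. $\clubsuit$

\section{Kostant's theorem and the Charlier ensemble}\label{kostant}

Let $e_0,\ldots,e_p$ be a basis of $\C^{p+1}$, and let $E_{0i}$ be the matrix unit taking $e_i$ to $e_0$. Consider the complex
$$K(p,q)=\Lambda(\xi_1,\ldots,\xi_p)\otimes(\C^{p+1})^{\otimes q},\qquad d=\sum_{i=1}^p\xi_i\otimes E_{0i},$$
where $E_{0i}$ acts on the tensor power as a derivation. For a monomial, let $j$ be $p$ minus the exterior degree, and let $b$ be $j$ plus the number of factors $e_0$. Write $c_{b,j}(p,q)$ for the dimension of the homology in bidegree $(b,j)$. For $\tau>0$, set
$$\gamma_{p,b,j}=\frac{\tau^pe^{-p\tau}}{p!}\sum_{q\geq0}\frac{\tau^q}{q!}\,c_{b,j}(p,q).$$

\begin{Prop}\label{block}
As $\tau\to\infty$, uniformly for $(\log u,\log v,\sigma)$ in a bounded set,
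$$G:=\sum_{p,b,j}\gamma_{p,b,j}\,u^pv^be^{\sigma j}\leq\exp\bigl(\tau\,\Phi(u,v,\sigma)+O(\tau^{2/3})\bigr).$$
\end{Prop}

Let $w(l)=e^{-\tau}\tau^l/l!$. For a finite set $\nu\subset\Z_{\geq0}$, let $\Delta(\nu)$ be the product of the positive differences of its elements. The {\it Charlier ensemble} is the probability measure on $p$-element sets given by
$$\PP_p(\nu)=Z_p^{-1}\Delta(\nu)^2\prod_{l\in\nu}w(l),\qquad Z_p=\prod_{i<p}i!\,\tau^i,$$
see \cite[(1.16)]{johansson}. We write $\E_p$ for its expectation. Fix an integer $b\geq0$ and put $j(\nu)=\#\{l\in\nu\mid l<b\}$.

\begin{lemma}\label{exact}
We have
$$\gamma_{p,b,j}=\frac{\tau^b}{p!\,b!}\sum_{\nu:\ j(\nu)=j}\PP_p(\nu)\prod_{l\in\nu}|b-l|.$$
\end{lemma}

{\bf Proof.} The complex $K(p,q)$ computes the cohomology of the abelian Lie algebra $\mathfrak n=\langle E_{01},\ldots,E_{0p}\rangle$ with coefficients in $(\C^{p+1})^{\otimes q}$. Let $\lambda=(\lambda_0\geq\cdots\geq\lambda_p)$ be a partition of $q$, and set $l_i=\lambda_i+p-i$. By Schur--Weyl duality and the Frobenius formula, the irreducible $\mathfrak{gl}_{p+1}$-module $U_\lambda$ occurs in the tensor power with multiplicity
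$$q!\,\Delta(\{l_0,\ldots,l_p\})\big/\prod_i l_i!.$$
Kostant's theorem \cite[theorem 5.14]{kostant} says that $H^r(\mathfrak n,U_\lambda)$, $0\leq r\leq p$, is the irreducible $\mathfrak{gl}_1\oplus\mathfrak{gl}_p$-module of highest weight
$$(\lambda_r-r;\ \lambda_0+1,\ldots,\lambda_{r-1}+1,\lambda_{r+1},\ldots,\lambda_p).$$
Our grading $b$ is $p$ plus the $\mathfrak{gl}_1$-weight, so on this module $b=l_r$. Put $\nu=\{l_i\mid i\neq r\}$. Then $j=p-r=j(\nu)$, and by Weyl's formula the module has dimension $\Delta(\nu)/\prod_{i<p}i!$.

The pairs $(\lambda,r)$ with $l_r=b$, for all $q$, correspond bijectively to the $p$-element sets $\nu$ not containing $b$. We have
$$q=b+\sum_{l\in\nu}l-\binom{p+1}2,\qquad\Delta(\nu\cup\{b\})=\Delta(\nu)\prod_{l\in\nu}|b-l|.$$
Substituting these in the definition of $\gamma_{p,b,j}$ gives the formula. $\clubsuit$

The next lemma is a quantitative form of the ``area of overlap'' principle of quantum optics \cite{sw}. Its proof uses Berezin's operators \cite{berezin}.

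\begin{lemma}\label{count}
Uniformly for $\tau\geq1$, all $p,b\geq0$ and bounded $\sigma$,
$$\log\E_p\,e^{\sigma j(\nu)}=\sigma\tau J(p/\tau,b/\tau)+O\bigl((\tau+p+b)^{2/3}\bigr).$$
\end{lemma}

{\bf Proof.} We may assume $p\geq1$. Let $(\delta_l)$ be the standard basis of $\ell^2(\Z_{\geq0})$, and define $A^*\delta_l=\sqrt{l+1}\,\delta_{l+1}$. The coherent vectors
$$\Omega_z=e^{-|z|^2/2}\sum_l z^l\delta_l/\sqrt{l!},\qquad z\in\C,$$
satisfy $|\langle\Omega_z,\Omega_{z'}\rangle|^2=e^{-|z-z'|^2}$. The unitary operator $W=\exp(\sqrt\tau(A^*-A))$ takes $\Omega_z$ to a unit multiple of $\Omega_{z+\sqrt\tau}$, and takes $\delta_i$ to $(i!)^{-1/2}(A^*-\sqrt\tau)^i\Omega_{\sqrt\tau}$. Hence $(W\delta_i)(l)$ is $\sqrt{w(l)}$ times a polynomial in $l$ of degree $i$ with leading coefficient $(i!\,\tau^i)^{-1/2}$. It follows that $\PP_p(\nu)=\det[(W\delta_i)(l)]_{i<p,\,l\in\nu}^2$.

Let $P$ and $Q$ be the orthogonal projections onto $\langle W\delta_i\mid i<p\rangle$ and $\langle\delta_l\mid l<b\rangle$. By the Cauchy--Binet formula,
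$$\E_p\,e^{\sigma j(\nu)}=\det\bigl(1+(e^\sigma-1)PQP\bigr).$$
For $0\leq t\leq1$ we have $\log(1+(e^\sigma-1)t)=\sigma t+O(t-t^2)$. So the logarithm of the determinant is $\sigma\tr PQ+O(V)$, where
$$V=\tr PQ-\tr PQPQ=\sum_{l<b\leq l'}P(l,l')^2.$$

We first bound $V$. The operator $A^*A$ is multiplication by $l$. From the leading coefficients above, $(1-P)A^*AP$ has rank one and norm $\sqrt{p\tau}$. Computing the Hilbert--Schmidt norm of $[A^*A,P]$ gives
$$\sum_{l<l'}(l'-l)^2P(l,l')^2=p\tau.$$
So for any $r>0$ the terms of $V$ with $l'-l>r$ contribute at most $p\tau/r^2$. The other terms involve at most $r$ values of $l$, and each value contributes at most $P(l,l)\leq1$. Taking $r=(p\tau)^{1/3}$, we get $V\leq2(p\tau)^{1/3}$.

It remains to compute $\tr PQ$. For a disc $D\subset\C$, let $T_D$ be $1/\pi$ times the integral over $z\in D$ of the projection onto $\Omega_z$; we have $0\leq T_D\leq1$. Let $D$ have centre 0 and radius $\sqrt b$. Then $T_D$ is diagonal with entries $\mathrm{Prob}(\Pi>l)$, where $\Pi$ is a Poisson variable with mean $b$. So in the trace norm
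$$\|Q-T_D\|_1=\E|\Pi-b|\leq\sqrt b.$$
Conjugating by $W$, we get in the same way $\|P-T_{D'}\|_1\leq\sqrt p$ for the disc $D'$ with centre $\sqrt\tau$ and radius $\sqrt p$. Finally,
$$\tr T_DT_{D'}=\frac1{\pi^2}\int_\C e^{-|z|^2}\,\mathrm{area}\bigl(D\cap(D'+z)\bigr)\,d^2z=\frac{\mathrm{area}(D\cap D')}\pi+O(\sqrt p),$$
since moving $D'$ by $z$ changes the area by at most $2\sqrt p\,|z|$. The main term is $\tau J(p/\tau,b/\tau)$. $\clubsuit$

\medskip

{\bf Proof of proposition \ref{block}.} Adding the point $b$ to $\nu$, we see that
$$w(b)\,\E_p\prod_{l\in\nu}(b-l)^2=\frac{Z_{p+1}}{Z_p}\,\PP_{p+1}(b\in\nu)\leq p!\,\tau^p.$$
By lemma \ref{exact} and the Cauchy--Schwarz inequality,
$$\sum_j\gamma_{p,b,j}e^{\sigma j}\leq e^{\tau/2}\Bigl(\frac{\tau^p}{p!}\cdot\frac{\tau^b}{b!}\Bigr)^{1/2}\bigl(\E_p\,e^{2\sigma j(\nu)}\bigr)^{1/2}.$$
Using $p!\geq(p/e)^p$ and lemma \ref{count}, we bound this by
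$$\exp\Bigl(\tau f(p/\tau,b/\tau)+\sigma\tau J(p/\tau,b/\tau)+O\bigl((\tau+p+b)^{2/3}\bigr)\Bigr).$$
Multiply by $u^pv^b$ and sum. The function $-f$ grows faster than linearly and $J(\alpha,\beta)\leq\alpha$, so for a suitable $C$ the terms with $p+b>C\tau$ are at most $e^{-p-b}$. There are $O(\tau^2)$ other terms, and each is at most $\exp(\tau\Phi+O(\tau^{2/3}))$. Since $\Phi\geq f(0,0)=1/2$, the proposition follows. $\clubsuit$

\section{Proof of theorem \ref{main}}\label{upper}

Set $M=\lfloor L^{1/4}\rfloor$ and $T=L/M$. Divide $\{1,\ldots,n\}$ into the blocks
$$B_0=\{k\leq e^T\},\qquad B_i=\{e^{iT}<k\leq e^{(i+1)T}\}\quad(1\leq i\leq M-1).$$

\subsection{The degeneration}

Call a root a {\it hub} if it is blank or labelled $x$; a forest has $a$ hubs. Call an edge {\it good} if it joins a vertex of $B_{i+1}$ to a parent which is a hub in $B_i$, for some $i\geq1$. Call a vertex an {\it atom} if it is a root labelled $y$, or if the edge to its parent is good.

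A term of the differential deletes the edge from some vertex $k$ to its parent, in a blank tree with root $\rho<k$. There are two possibilities.
\begin{itemize}
\item The root $\rho$ is labelled $y$ and $k$ is labelled $x$. The hub $\rho$ is then replaced by the hub $k$, so the sum of the hubs increases.
\item The root $\rho$ is labelled $x$ and $k$ is labelled $y$. The set of hubs is then unchanged. The number of edges that are not good stays the same if the deleted edge is good, and decreases otherwise.
\end{itemize}
Filter $\eu A_n$ first by the sum of the hubs and then by the number of edges that are not good. The differential $d_0$ of the associated graded complex retains only the terms $\triangle_{\rho k}\mapsto x_\rho y_k$ for good edges. In each tridegree, the dimension of the homology of $d_0$ is an upper bound for $h_{a,b,j}(n)$.

Define the {\it frame} of a forest to consist of its set of hubs, its set of atoms, and the parents of all other vertices. The differential $d_0$ preserves frames. Fix a frame with $p_i$ hubs and $q_i$ atoms in $B_i$. To complete it to a forest, we make the following independent choices. Each hub $\rho$ contributes the factor $1$ or $x_\rho$. Each atom $k\in B_{i+1}$, $i\geq1$, contributes $y_k$ or $\triangle_{\rho k}$ for a hub $\rho\in B_i$. Each atom $k\in B_0\cup B_1$ contributes $y_k$.

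Write the factors of the hubs first, and the other factors in the order of the vertices. Then $d_0=\sum_\rho x_\rho D_\rho$, where $D_\rho$ is the even derivation that replaces $\triangle_{\rho k}$ by $y_k$ for the atoms $k$. Identify $x_\rho,y_k,\triangle_{\rho k}$ with $\xi_\rho,e_0,e_\rho$. The summand given by our frame becomes
\begin{equation}\label{tensor}
K(p_0,0)\otimes K(0,q_0)\otimes K(0,q_1)\otimes\bigotimes_{i=1}^{M-2}K(p_i,q_{i+1})\otimes K(p_{M-1},0).
\end{equation}
The gradings $b$ and $j$ agree with those of section \ref{kostant}, and $a=\sum p_i$.

\subsection{Counting frames}

The forests with $a>L^2$ may be ignored. Indeed, the sum of $u^av^be^{\sigma j}$ over them is at most
$$e^{-L^2}\prod_{k=0}^{n-1}(k+eu+v+euve^\sigma)\leq n!\,e^{-L^2+O(L)}.$$
So assume that all $p_i\leq L^2$.

Put $p_i'=p_{i-1}$ for $i\geq2$, and $p_0'=p_1'=0$. A vertex $k\in B_i$ which is neither a hub nor an atom has $k-1-p_i'$ possible parents. Therefore the number of frames with given $p_i,q_i$ is the product over $i$ of the coefficients of $X^{p_i}Y^{q_i}$ in
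\begin{equation}\label{frames}
\prod_{k\in B_i}(k-1-p_i'+X+Y).
\end{equation}
Set $\tau=T+L^{-3}$. For $i\geq1$ all elements of $B_i$ exceed $e^T$, which is larger than any power of $L$. So for large $n$
$$\sum_{k\in B_i}\frac1{k-1-p_i'}\leq\tau,\qquad\sum_{k\in B_i}\frac1k\geq\tau-2L^{-3}.$$
It follows that for $i\geq1$ the required coefficient of (\ref{frames}) is at most
$$\frac{\tau^{p_i+q_i}}{p_i!\,q_i!}\prod_{k\in B_i}(k-1-p_i')\leq2\,e^{-(p_i'+1)\tau}\,\frac{\tau^{p_i+q_i}}{p_i!\,q_i!}\prod_{k\in B_i}k.$$

We now multiply by the generating function of the homology of (\ref{tensor}) and sum over all $p_i,q_i$. The block $B_0$ contributes
$$\prod_{k\in B_0}(k-1+u+v+uve^\sigma)\leq e^{O(T)}\prod_{k\in B_0}k.$$
The sums over $q_1$ and $p_{M-1}$ give $e^{\tau v}$ and $e^{\tau u(1+ve^\sigma)}$, which are $e^{O(T)}$. For each $i=1,\ldots,M-2$, the sum over $(p_i,q_{i+1})$ is exactly the series $G$ of proposition \ref{block}. The total is therefore at most
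$$n!\,(2e^{-\tau})^{M-1}e^{O(T)}G^{M-2}\leq(n-1)!\,\exp\bigl(L\Phi+O(T+M\tau^{2/3})\bigr),$$
where we used $M\tau=L+o(1)$. Both $T$ and $M\tau^{2/3}$ are $O(L^{3/4})$. $\clubsuit$

\section{Proofs of theorems \ref{betti} and \ref{hodge}}

\subsection{Upper bounds}

Write $r=\sqrt\alpha$, $r'=\sqrt\beta$. Let $2\theta$ be the angle of the arc of the circle of radius $r$ which lies in the other disc, and define $\theta'$ similarly. The function $J$ is $C^1$ for $\alpha,\beta>0$, with
$$\partial J/\partial\alpha=\theta/\pi,\qquad\partial J/\partial\beta=\theta'/\pi.$$
In particular $J$ is 1-Lipschitz in each variable. Set $\Phi_0(u,v)=\frac12(1+u^2+v^2)$.

\begin{lemma}\label{Phi}
\begin{enumerate}
\item For bounded $u,v$ and $|\varepsilon_1|,|\varepsilon_2|,|\varepsilon_3|\leq\varepsilon\leq1$,
$$\Phi(ue^{\varepsilon_1},ve^{\varepsilon_2},\varepsilon_3)\leq\Phi_0(u,v)+\varepsilon_1u^2+\varepsilon_2v^2+\varepsilon_3J(u^2,v^2)+O(\varepsilon^2).$$
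Moreover, $\Phi(u,v,0)=\Phi_0(u,v)=f(u^2,v^2)+u^2\log u+v^2\log v$.
\item For all $\kappa\geq0$ we have $\inf_\sigma(\Phi(1,1,\sigma)-\sigma\kappa)\leq\phi(\kappa)+1$.
\end{enumerate}
\end{lemma}

{\bf Proof.} 1. Let $I_\mu(\alpha)=\alpha\log(\alpha/\mu)-\alpha+\mu\geq0$. Then
$$f(\alpha,\beta)+\alpha\log u+\beta\log v=\Phi_0(u,v)-\tfrac12I_{u^2}(\alpha)-\tfrac12I_{v^2}(\beta).$$
The function $\varepsilon_1\alpha+\varepsilon_2\beta+\varepsilon_3J$ differs from its value at $(u^2,v^2)$ by at most $2\varepsilon(|\alpha-u^2|+|\beta-v^2|)$. It remains to use
$$\max_\alpha\bigl(t(\alpha-\mu)-I_\mu(\alpha)\bigr)=\mu(e^t-1-t)$$
with $t=\pm4\varepsilon$.

2. We locate the maximum of $f+\sigma J$. It is not on the axes, where the inward derivative of $f$ is $+\infty$. So at the maximum
\begin{equation}\label{crit}
\log r=\sigma\theta/\pi,\qquad\log r'=\sigma\theta'/\pi.
\end{equation}
The two circles must cross. Otherwise, the larger circle, say that of radius $r$, would have $\theta=0$ and hence $r=1$. But a circle of radius $r'\in(0,1]$ centred on a unit circle crosses it.

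We claim that $r=r'$. Place the centres at 0 and 1, and let $\zeta$ be the crossing point in the upper half-plane, so that $\zeta=re^{i\theta}$ and $1-\zeta=r'e^{-i\theta'}$. By (\ref{crit}), $\zeta$ is a zero of the harmonic function
$$\Theta=-\Imm\bigl(\log\zeta\cdot\log(1-\zeta)\bigr)=\theta'\log r-\theta\log r'=(\theta'-\theta)\log r+\theta\log(r/r').$$
In the quadrant $\Ree\zeta>1/2$, $\Imm\zeta>0$ we have $r>r'$ and $\theta'>\theta$, so $\Theta>0$ wherever $r\geq1$. On the part of the quadrant with $r<1$, the function $\Theta$ extends continuously to the boundary and vanishes on both straight sides. By the minimum principle, $\Theta>0$ in the whole quadrant. By symmetry, $\zeta$ must lie on the line $\Ree\zeta=1/2$, which proves the claim.

Now $2r\cos\theta=1$, and (\ref{crit}) reads $\sigma=-\pi\log(2\cos\theta)/\theta$. This function increases strictly from $-\infty$ to $\infty$ on $(0,\pi/2)$: its derivative has the sign of $\theta\tan\theta+\log(2\cos\theta)$, which increases from $\log2$. So for $\kappa>0$ we can choose $\sigma$ so that the maximum is at the point $(\alpha,\alpha)$ with $J(\alpha,\alpha)=\kappa$. Then $\Phi(1,1,\sigma)-\sigma\kappa=\phi(\kappa)+1$. For $\kappa=0$, let $\sigma\to-\infty$. Then $\alpha\to1/4$, and $\Phi(1,1,\sigma)\leq f(\alpha,\alpha)\to\phi(0)+1$. $\clubsuit$

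\begin{corollary}\label{ub}
\begin{enumerate}
\item If $j/L\to\kappa$, then $\sum_{a,b}h_{a,b,j}(n)\leq(n-1)!\,n^{\phi(\kappa)+1+o(1)}$.
\item If $a/L\to\alpha>0$ and $b/L\to\beta>0$, then $\sum_jh_{a,b,j}(n)\leq(n-1)!\,n^{f(\alpha,\beta)+o(1)}$. For the sum over the $j$ with $|j/L-J(\alpha,\beta)|>\varepsilon$, the exponent can be lowered by a constant $\delta>0$ depending on $\alpha,\beta,\varepsilon$.
\item Let $\log u,\log v$ be bounded. Call $(a,b,j)$ \emph{central} if each of its coordinates differs by at most $L^{8/9}$ from the corresponding coordinate of $L\cdot(u^2,v^2,J(u^2,v^2))$. Then for large $n$ the sum of $h_{a,b,j}(n)u^av^b$ over the non-central triples is at most $(n-1)!\,n^{\Phi_0(u,v)}\exp(-L^{3/4})$.
\end{enumerate}
\end{corollary}

{\bf Proof.} Each part follows from theorem \ref{main} and lemma \ref{Phi} by Chebyshev's inequality. For part 1, take $u=v=1$ and optimise over $\sigma$. For part 2, take $u=\sqrt\alpha$, $v=\sqrt\beta$, and $\sigma=0$ or $\sigma$ a small constant of either sign. For part 3, take one of the $\varepsilon_i$ equal to $\pm L^{-1/8}$ and the others zero. This bounds each of the six tails by
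$$(n-1)!\,n^{\Phi_0(u,v)}\exp\bigl(O(L^{3/4})-L^{8/9-1/8}\bigr),$$
and $8/9-1/8>3/4$. $\clubsuit$

\subsection{Lower bounds}

\begin{Prop}\label{lb}
Let $u,v$ depend on $n$, with $u^2\to\alpha>0$, $v^2\to\beta>0$ and $L^{-1/4}\leq u-v\leq1\leq u+v$. Then for large $n$ there is a central triple with $a\geq b$ and
$$m_{a,b,j}(n)\geq(n-1)!\,n^{f(\alpha,\beta)-o(1)}$$
in each of the following cases.
\begin{enumerate}
\item The number $k=(u^2-v^2)L$ is an integer. We can then take $a-b=k$.
\item We have $u+v=1$. We can then take $j=0$ and $a-b$ even.
\end{enumerate}
\end{Prop}

{\bf Proof.} It suffices to show that the sum of $m_{a,b,j}(n)u^av^b$ over all triples of the required form, central or not, is at least $(n-1)!\,n^{\Phi_0(u,v)}L^{-C}$. Indeed, the non-central triples are negligible by corollary \ref{ub}, and there are $O(L^3)$ central ones. For a central triple, $n^{\Phi_0}u^{-a}v^{-b}=n^{f(\alpha,\beta)+o(1)}$.

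In case 2 we have $\Phi_0=1-uv$. An irreducible module with highest weight vector in bidegree $(a,b)$ contributes at most $u^av^b\cdot u/(u-v)$ to the sum in lemma \ref{top}. So that lemma gives the bound.

In case 1, the triangle inequalities allow us to choose $\zeta\in\C$ with $|\zeta|=u$ and $|1-\zeta|=v$. Put $\zeta'=1-\bar\zeta$, $X=\zeta e^{i\psi}$ and $Y=\zeta'e^{-i\psi}$. By (\ref{euler}),
\begin{equation}\label{integral}
\sum_{b,j}(-1)^jm_{b+k,b,j}(n)\,\zeta^{b+k}\zeta'^{\,b}=\frac1{2\pi}\int_{-\pi}^\pi\Bigl(1-\frac YX\Bigr)\chi_n(X,Y)\,e^{-ik\psi}\,d\psi.
\end{equation}
With $\omega=X+Y-XY$, we have uniformly
\begin{equation}\label{gamma}
\chi_n(X,Y)=\frac{\Gamma(n+\omega)}{\Gamma(\omega)}=(n-1)!\,n^\omega\Bigl(\frac1{\Gamma(\omega)}+O(1/n)\Bigr).
\end{equation}
Set $\eta=\zeta+\zeta'$. Then $\Ree\eta=1$ and $\zeta-\zeta'=u^2-v^2$. At $\psi=0$, $\omega$ takes the value $\omega_0=1-\bar\zeta+u^2$, whose real part is $\Phi_0(u,v)$. In general,
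$$L\omega-ik\psi=L\omega_0+L\bigl(\eta(\cos\psi-1)+i(u^2-v^2)(\sin\psi-\psi)\bigr).$$
The last bracket is $-\eta\psi^2/2+O(|\psi|^3)$, and its real part is at most $-2\psi^2/\pi^2$. By Laplace's method, (\ref{integral}) equals
$$(n-1)!\,n^{\omega_0}\left(\frac{u^2-v^2}{\zeta\,\Gamma(\omega_0)\sqrt{2\pi\eta L}}+O(1/L)\right).$$
The number $\omega_0$ is bounded and $\Ree\omega_0\geq1/2$, so $\Gamma(\omega_0)$ is bounded. As $u^2-v^2\geq L^{-1/4}$, the expression in brackets has modulus at least $cL^{-3/4}$. The triangle inequality on the left of (\ref{integral}) completes the proof. $\clubsuit$

\medskip

Proposition \ref{lb} fixes the triple only approximately. The next lemma lets us move to a prescribed one. Put $R=\lfloor L^{9/10}\rfloor$.

\begin{lemma}\label{adjust}
Let $a/L\to\alpha>0$, $b/L\to\beta>0$, $j=O(L)$ and $0\leq r\leq R$. If $m_{a,b,j}(n-R)\geq(n-R-1)!\,n^{f(\alpha,\beta)-o(1)}$, then
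$$m_{a+r,b+r,j+r}(n)\geq(n-1)!\,n^{f(\alpha,\beta)-o(1)}.$$
\end{lemma}

{\bf Proof.} By (\ref{add2}) and part 2 of corollary \ref{ub}, for $n-R\leq n'<n$ we have
$$\frac{m_{a,b,j}(n'+1)}{n'!}\geq\frac{m_{a,b,j}(n')}{(n'-1)!}-n^{f(\alpha,\beta)-1+o(1)},$$
uniformly in $n'$. Applying this $R-r$ times gives $m_{a,b,j}(n-r)\geq(n-r-1)!\,n^{f(\alpha,\beta)-o(1)}$. If $r\geq1$, now apply (\ref{add1}), noting that $(j+r)^r=n^{o(1)}$. $\clubsuit$

\subsection{End of the proofs}

We shall apply proposition \ref{lb} to $n-R$ points, and we write $L'=\log(n-R)$.

\medskip

{\bf Proof of theorem \ref{betti}.} The upper bound in part 1 follows from (\ref{M3}) and corollary \ref{ub}. For the lower bound, let $j/L\to\kappa$, and let $\alpha\geq1/4$ satisfy $J(\alpha,\alpha)=\kappa$. Passing to subsequences, we may assume that one of the following holds for all $n$.

If $j\leq R$, then $\alpha=1/4$. Use case 2 of proposition \ref{lb} with $u+v=1$ and $u-v=L^{-1/10}$. We get a triple $(a,b,j')$ with $j'=0$ and $a-b$ even. Since the triple is central, $a-b>0$.

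If $j>R$, take an even integer $k\sim L^{9/10}$. Along the curve $(u^2-v^2)L'=k$, starting from the point with $u+v=1$, the function $J(u^2,v^2)$ increases from 0 to $\infty$. Choose the point where $J(u^2,v^2)L'=j-R/2$. Then $u^2,v^2\to\alpha$, and case 1 gives a triple $(a,b,j')$ with $a-b=k$. Since the triple is central, $0\leq j-j'\leq R$.

In both cases lemma \ref{adjust} with $r=j-j'$ yields
$$m_{a+r,b+r,j}(n)\geq(n-1)!\,n^{\phi(\kappa)+1-o(1)},$$
with $a-b$ even and positive. Together with corollary \ref{ub}, this proves the formula for $F(E^\circ,n)$ stated after theorem \ref{main}. Replacing $n$ by $n-1$ and using (\ref{M1}), we obtain part 1.

The upper bound in part 2 follows from (\ref{M3}) and theorem \ref{main}, as $\Phi(1,1,0)=3/2$. For the lower bound, let $\zeta=e^{i\pi/3}$. The values of $\Ree\omega$ at $X=Y=\zeta$ and at $X=Y=-\zeta$ are $3/2$ and $-1/2$. So by (\ref{gamma})
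$$\sum_{a-b\text{ even}}\ \sum_jh_{a,b,j}(n)\geq\tfrac12\,|\chi_n(\zeta,\zeta)+\chi_n(-\zeta,-\zeta)|\geq c\,(n-1)!\,n^{3/2}.$$
The left side is the sum of $(a-b+1)m_{a,b,j}(n)$ over the triples with $a-b$ even and non-negative. Hence (\ref{M1}) gives the lower bound. The last assertion now follows from (\ref{M3}) and part 3 of corollary \ref{ub} with $u=v=1$, since $J(1,1)=\kappa_0$. $\clubsuit$

\medskip

{\bf Proof of theorem \ref{hodge}.} Our assumptions give $1\leq s_{p-q+1}\leq CL$ for large $n$. By (\ref{M2}) and part 2 of corollary \ref{ub}, it suffices to show the following: if $a_0/L\to\alpha$ and $b_0/L\to\beta$, then $m_{a_0,b_0,j}(n)\geq(n-1)!\,n^{f(\alpha,\beta)-o(1)}$ for some $j$.

Define $u,v$ by $u^2L'=a_0-R/2$ and $v^2L'=b_0-R/2$. Case 1 of proposition \ref{lb} applies and gives a central triple with $a-b=a_0-b_0$. The number $r=a_0-a=b_0-b$ lies in $[0,R]$, and lemma \ref{adjust} finishes the proof. $\clubsuit$

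\section{Proof of theorem \ref{norec}}

Let $t_n=\dim H^n(\M(N))$. Suppose that the mixed Hodge polynomials satisfy a non-trivial recurrence. Divide its coefficients by the largest common power of $u-1$ and set $u=1$; then do the same for $v$. This gives a non-trivial recurrence $\sum c_i(n,t)P_{n+i}(t)=0$ for the Poincar\'e polynomials. Let $D=\max_i(i+\deg_tc_i)$. As $\deg P_n\leq n$, the coefficient of $t^{n+D}$ in this identity is a non-trivial linear recurrence for the $t_n$ with coefficients in $\C[n]$. It remains to exclude such a recurrence.

The $t_n$ are integers, so we may assume that the coefficients lie in $\Q[n]$. Then $y(z)=\sum t_nz^n/n!$ satisfies a non-zero linear differential equation over $\Q[z]$ \cite[theorem 1.5]{stanley}. Put $s=1-z$ and $\vartheta=s\,d/ds$. After multiplying by a power of $s$, the equation takes the form
$$\sum_{k\geq0}s^kQ_k(\vartheta)\,y=0,$$
where the sum is finite, $Q_k\in\Q[\vartheta]$ and $Q_0\neq0$.

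Let $\rho=\frac{\log2}2-\frac14>0$. By theorem \ref{betti}, $t_n/n!=n^{\rho-1+o(1)}$, and so
\begin{equation}\label{growth}
y=s^{-\rho+o(1)}\qquad(s\to0^+).
\end{equation}
Since $|y(z)|\leq y(|z|)$, Cauchy's estimates give $\vartheta^iy=O(s^{-\rho-1/2})$ for every $i$. Hence $Q_0(\vartheta)y=O(s^{1/2-\rho})$. In the variable $\log s$ this is an equation with constant coefficients. Solving it by variation of parameters, we get
$$y=\sum_\lambda s^\lambda R_\lambda(\log s)+O(s^{1/4-\rho}),$$
where $\lambda$ runs through the roots of $Q_0$ and the $R_\lambda$ are polynomials.

By (\ref{growth}), the sum over $\lambda$ is non-zero and has order of growth exactly $\rho$. The order of growth of such a sum is the largest value of $-\Ree\lambda$ with $R_\lambda\neq0$. So $\rho$ is algebraic, which contradicts the transcendence of $\log2$. $\clubsuit$

\end{document}
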